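\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}

\title{All-loop chambers of the ABJM amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The loop amplituhedron of ABJM theory is fibred over its tree region. The chambers of this fibration were proposed to be overlaps of BCFW cells, fully resolved at $k=n/2-2$ loops. We characterize the chambers for every multiplicity $n$ and every loop order $L$. Their walls are the real Landau loci of cuts lying in the amplituhedron, and we prove that away from these walls every cut, including the soft and collinear ones, is a smooth fibre bundle. For each $n$ a finite set of chambers works at all loop orders. The last new wall appears at exactly $\lfloor k^2/4\rfloor$ loops, which exceeds $k$ from fourteen points on, and it comes from a rectangular fishnet. Overlaps of BCFW cells suffice if and only if $n\le 10$ or $L\le3$. In particular, the known decompositions at six, eight and ten points hold to all loops, whereas at twelve points the number of positive solutions of a four-loop maximal cut jumps by two inside a single overlap.}

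\begin{document}
\maketitle

\section{Introduction and summary of results}

The amplituhedron~\cite{AT} describes the planar integrand of $\mathcal N=4$ super Yang-Mills theory (sYM) through a region defined by inequalities. Its counterpart for ABJM theory was found at four points in~\cite{HKLZ} and extended to all multiplicities by He, Huang and Kuo~\cite{HHK}. Their construction is organized as a fibration. The tree region $\T_n$ is divided into \emph{chambers}, over each of which the loop geometry is expected to stay the same, and the integrand is a sum over chambers of a tree form times a loop form. In~\cite{HHK} the chambers were identified with overlaps of BCFW cells, giving $1$, $4$ and $50$ of them for $n=6,8,10$. It was argued there that they stop splitting at $k=\frac n2-2$ loops. Whether BCFW cells suffice in general was left open.

Several parts of this picture have since been developed. \L ukowski and Stalknecht translated the geometry to dual Minkowski space and labelled the one-loop chambers by pairs of triangulations~\cite{LS}. Ferro, Glew, \L ukowski and Stalknecht discussed the refinement of these chambers with the loop order, and classified the ``half-chambers'' of a different fibration, in which one loop is added at a time~\cite{FGLS}. BCFW tilings have been established for the tree-level ABJM amplituhedron~\cite{OT} and for sYM at all loops~\cite{Galashin}, and the six-point ABJM amplitude has been studied at three loops~\cite{FKY}. Chambers have also been computed at low loop orders for correlators~\cite{Corr}. These results leave the original question open: \textit{over which parts of the tree region is the $L$-loop geometry a fibration, and at what loop order do these parts stop changing?}

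We answer this question for all $n$ and $L$. In dual space a point of $\T_n$ is a null polygon $x$, and the loop variables are points $y_1,\dots,y_L$ inside it. The null separations among these points form a graph. A \emph{stress} on this graph is a set of real weights, not all zero, satisfying
\begin{equation}\label{eq:stress}
\boxed{\quad\sum_{v\,\sim\, u}\omega_{uv}\,(y_u-y_v)=0\quad\text{at every loop vertex }u\quad}
\end{equation}
where $y_v$ may also be a vertex of the polygon. These are the Landau equations, with no condition on the signs of the weights. Let $\W_n^{(L)}\subset\T_n$ be the set of polygons over which some point of the closed $L$-loop amplituhedron carries a stress. We call this set the \emph{walls}, and the connected components of its complement the \emph{$L$-loop chambers}. Precise definitions are given in section~\ref{sec:geo}. The first result justifies these names.

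\begin{theorem}\label{thm:fib}
The set $\W_n^{(L)}$ is closed, semialgebraic and nowhere dense. Over its complement, every cut of the $L$-loop amplituhedron, including the open amplituhedron itself, is a smooth locally trivial fibre bundle. At every point of $\W_n^{(L)}$ this fails for some cut.
\end{theorem}

The walls can only grow with $L$. The second result says exactly when they stop.

\begin{theorem}\label{thm:stop}
Let $n=2k+4$ and
\begin{equation}
\boxed{\quad L_*=\left\lfloor k^2/4\right\rfloor\quad}
\end{equation}
Then $\W_n^{(L)}=\W_n^{(L_*)}$ for all $L\ge L_*$. For every $k\ge2$, the set $\W_n^{(L_*)}$ contains a hypersurface disjoint from $\W_n^{(L_*-1)}$. If $k$ is a positive multiple of four, this hypersurface strictly increases the number of chambers.
\end{theorem}

The first values are
$$
\begin{array}{c|cccccccc}
n&6&8&10&12&14&16&18&20\\ \hline
k&1&2&3&4&5&6&7&8\\
L_*&0&1&2&4&6&9&12&16
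\end{array}
$$
The entries up to $n=10$ explain the loop orders at which chambers were seen to be resolved in~\cite{HHK}. From $n=14$ on, new walls appear beyond $k$ loops. The third result gives the range of validity of the BCFW description.

\begin{theorem}\label{thm:bcfw}
The overlaps of BCFW cells avoid $\W_n^{(L)}$ if and only if $n\le10$ or $L\le3$. For every even $n\ge12$ there is an overlap inside which the number of positive solutions of a four-loop maximal cut jumps by two.
\end{theorem}

Note that these are statements about the geometry. We do not construct canonical forms or prove that they equal the field-theory integrand.

The link between cuts of the amplituhedron and Landau singularities goes back to~\cite{DPSSV}. An all-loop finiteness argument for first-type singularities in four dimensions, based on $Y$-$\Delta$ moves, was given in~\cite{PSS}; see~\cite{LSYV} for its limitations. Our bound uses the degrees of stressed vertices instead. The planar picture of mutually spacelike points is that of~\cite{LS,FGLS,Galashin}, and the quadrangulations we use are closely related to Chelkak's s-embeddings~\cite{Chelkak}.

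The paper is organized as follows. Section~\ref{sec:geo} sets up the geometry. Section~\ref{sec:chambers} proves the upper bound on the loop order, the fibration, and the positive half of theorem~\ref{thm:bcfw}. Section~\ref{sec:beyond} constructs the fishnet walls and completes the proofs. An estimate and a Hessian computation used along the way are given in the appendices.

\section{Tree and loop geometries}\label{sec:geo}

We write a point of $\R^{2,1}$ as $y=(\vec y,y^0)$, call $\vec y$ its projection, and set
\begin{equation}
Q(y,z)=|\vec y-\vec z|^2-(y^0-z^0)^2,\qquad D(y,z)=|\vec y-\vec z|+z^0-y^0 .
\end{equation}
Thus $Q(y,z)=D(y,z)D(z,y)$, and $Q\ge0$ exactly when both factors are non-negative. The advantage of $D$ is that it is additive:
\begin{equation}\label{eq:add}
D(y,z)=D(y,w)+D(w,z)\qquad\text{if $\vec w$ lies on the segment }[\vec y,\vec z].
\end{equation}

\paragraph{The tree and loop regions}
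Once a line at infinity is chosen, the four-brackets of~\cite{HHK} become negative multiples of $Q$, and the sign-flip condition selects the loop points inside the polygon~\cite{LS,FGLS}. We take this dual-space form as our definition:
\begin{equation}
\boxed{\begin{aligned}
\T_n:&\quad Q(x_i,x_{i+1})=0,\qquad Q(x_i,x_j)>0\ \text{ for non-adjacent }i,j,\\
\overline{\mathbb L}^{(L)}_n:&\quad x\in\T_n,\qquad Q(y_a,x_i)\ge0,\qquad Q(y_a,y_b)\ge0,\qquad \vec y_a\in\text{closed polygon}.
\end{aligned}}
\end{equation}
Here $n\ge4$, and we do not divide by any symmetry. Elements of $\T_n$ are called \emph{positive polygons} and elements of $\overline{\mathbb L}^{(L)}_n$ \emph{configurations}. The projection $\overline{\mathbb L}^{(L)}_n\to\T_n$ is proper.

\paragraph{The skeleton}
Let $X$ be a finite set with $Q\ge0$ on all pairs. An \emph{edge} is a maximal null segment with endpoints in $X$. A point of $X$ interior to an edge is a \emph{bead}, and the other points are \emph{vertices}. The vertices and edges form the \emph{skeleton}.

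\begin{lemma}\label{lem:skel}
We have $Q\ge0$ on all pairs of points of the skeleton, and a point interior to an edge is null only to points of that edge. The skeleton projects to a plane bipartite graph, in which two vertices are adjacent exactly when they are null.
\end{lemma}
\begin{proof}
The function $Q(z,w)$ is affine as $z$ moves along a null line. This gives $Q\ge0$, so the projection is injective. If $Q(z,w)$ vanishes at an interior point $z$ of an edge, it vanishes on the whole edge. Three mutually null points are collinear, so $w$ lies on the same line, and by maximality on the edge. Hence edges meet only at endpoints. Finally, if a vertex had both a past and a future neighbour, these two would be timelike separated or collinear with it. So every non-isolated vertex is a \emph{source}, with all edges going to the future, or a \emph{sink}.
\end{proof}

In particular a positive polygon projects to a simple polygon, $n$ is even, and the sides are edges of every configuration. The other edges are called \emph{internal}. Note that if a face of the skeleton is a positive polygon, any configuration inside that face can be added to the whole. Indeed eq.~\eqref{eq:add} gives $Q\ge0$ across the boundary of the face, and no new edge can cross that boundary.

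We will often use Euler's bound. Let a simple plane bipartite graph have an outer cycle of length $2k+4$, with $V$ vertices and $E$ edges inside it. Then
\begin{equation}\label{eq:euler}
E\le 2V+k ,
\end{equation}
with equality exactly when all bounded faces are quadrilaterals. To see this, join one extra outside vertex to every second boundary vertex, and recall that a bipartite planar graph on $N\ge3$ vertices has at most $2N-4$ edges. In the case of equality we speak of a \emph{quadrangulation}.

\paragraph{Cuts and stresses}
A \emph{cut} is the set of all configurations for which a prescribed list of the functions $D$, taken between the $n+L$ labelled points, vanishes while the others are positive. This records the on-shell propagators, their time ordering, and the coincidences of points. By lemma~\ref{lem:skel}, a cut with beads or coincident points is the product of the cut of its skeleton with open simplices for the bead positions. It therefore suffices to study cuts without them.

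A stress is a non-zero solution of eq.~\eqref{eq:stress} on the internal edges of the skeleton. Its \emph{support} consists of the edges of non-zero weight and their endpoints. It exerts a force $F_i=\sum_u\omega_{ui}(x_i-y_u)$ on each $x_i$, and so defines a covector on $\T_n$,
\begin{equation}
\xi_\omega(\delta x)=2\sum_i F_i\cdot\delta x_i .
\end{equation}
Two stresses have the same covector exactly when their forces differ by those of some weights on the sides of the polygon.

\begin{lemma}\label{lem:four}
A vertex in equilibrium meets either no edge or at least four edges of non-zero weight. Every cut is a smooth manifold, and its projection to $\T_n$ is a submersion exactly at the configurations with no stress. Every stress has $\xi_\omega\ne0$.
\end{lemma}
\begin{proof}
Three distinct null directions are linearly independent, which proves the first statement. A bipartite planar graph cannot have all degrees at least four. So no non-zero weights, even including the sides, are in equilibrium at \emph{all} vertices. This says that the differentials of the edge equations $Q_e=0$ are independent, so cuts are smooth, and also that $\xi_\omega\neq0$. The projection is a submersion exactly when the gradients of the internal $Q_e$ with respect to the loop points are independent, and a linear relation between these gradients is a stress.
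\end{proof}

Thus $\W^{(L)}_n$ is the union of the critical values of finitely many smooth semialgebraic maps. It is semialgebraic and nowhere dense by Sard's theorem~\cite{BCR}. It grows with $L$, since an extra loop point can be placed at $x_1$.

\section{Chambers from loop geometries}\label{sec:chambers}

\subsection{A bound on the loop order}

The loop vertices in the support of a stress form a configuration by themselves, and the stress survives on it. The first statement of theorem~\ref{thm:stop} therefore follows from lemma~\ref{lem:four} and the next inequality. It is a sharp form of the area bound for $(4,4)$ maps~\cite{LySc}, and for subgraphs of the square lattice it reduces to the bound of~\cite{HH}.

\begin{lemma}\label{lem:area}
If a simple plane bipartite graph has an outer cycle of length $2k+4$, and its $V$ interior vertices all have degree at least four, then $V\le\varphi(k):=\lfloor k^2/4\rfloor$.
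\end{lemma}
\begin{proof}
We use induction on $V$. Let $H$ be the graph induced on the interior vertices, and put $d(H)=2V-E_H$. Summing degrees gives $E+E_H\ge4V$, so $d(H)\le k$ by eq.~\eqref{eq:euler}. It remains to show $V\le\varphi(d(H))$.

The outer boundary of $H$ consists of isolated vertices, bridges and cycles, glued at single vertices in the pattern of a forest. Take each of these, together with everything it encloses, as one piece. A vertex has $(V,d)=(1,2)$ and a bridge has $(2,3)$, so both obey the bound. Consider a cycle of length $2k'+4$ enclosing $V'$ vertices. These have degree at least four in the piece, so $V'\le\varphi(k')$ by induction. The piece has $d\ge k'+4$ by eq.~\eqref{eq:euler}, and it has at most $2k'+4+\varphi(k')=\varphi(k'+4)$ vertices.

Under disjoint union $(V,d)$ is additive, and gluing at a vertex subtracts $(1,2)$. Both operations preserve the bound, since $\varphi$ is convex on the integers with $\varphi(0)=0$ and $\varphi(2)=1$.
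\end{proof}

It is instructive to compare this with the count for maximal cuts. An unstressed skeleton with zero-dimensional fibres has $E=3V$, so $V\le k$ by eq.~\eqref{eq:euler}. This is the origin of the $k$-loop expectation in~\cite{HHK}, and it is correct for maximal cuts. However, cuts with positive-dimensional fibres can also degenerate, and they can involve more loops.

\subsection{The fibration over a chamber}

Cuts are not compact. Loop points can collide or accumulate on null lines, at many scales at once, so a submersion need not be a fibre bundle. The following lemma, proved in appendix~\ref{app:lift}, shows that these soft and collinear regions create no further walls.

\begin{lemma}\label{lem:lift}
Suppose that the skeleton of a configuration has no stress. Then there are a neighbourhood of it in $\overline{\mathbb L}^{(L)}_n$ and a constant $C$ with the following property. At every configuration in the neighbourhood, every tangent vector $\delta x$ to $\T_n$ extends to a variation of the loop points such that, for all pairs of distinct points, polygon vertices included,
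\begin{equation}\label{eq:lift}
|\delta y_u-\delta y_v|\le C|\delta x|\,|y_u-y_v|,\qquad |\delta D(y_u,y_v)|\le C|\delta x|\,D(y_u,y_v).
\end{equation}
\end{lemma}

\begin{proof}[Proof of theorem~\ref{thm:fib}]
Take a polygon outside $\W^{(L)}_n$. By properness, eq.~\eqref{eq:lift} holds with a single $C$ at all configurations over a small coordinate box $U$ around it. The lifts preserve every vanishing $D$, so they are tangent to the cuts. Hence every cut is a submersion over $U$. By lemma~\ref{lem:four}, $U$ avoids $\W^{(L)}_n$, which is therefore closed.

Fix a cut without beads or coincident points, and a coordinate vector field on $U$. Near each point of the cut, extend the lift given by the lemma to a smooth lift. After increasing $C$, it still obeys eq.~\eqref{eq:lift} nearby. These conditions are convex, so a partition of unity gives a smooth lift on the whole cut over $U$. Along its flow, each non-zero $D$ changes at most exponentially. A trajectory thus stays in a compact part of the cut, and exists for as long as its projection does. Following these flows one coordinate at a time trivializes the cut over $U$.

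Conversely, over a point of $\W^{(L)}_n$ some cut is not a submersion, and so is not a smooth bundle.
\end{proof}

\subsection{Overlaps of BCFW cells}\label{sec:bcfw}

We next recall the BCFW recursion~\cite{Gang} in its geometric form~\cite{FGLS,Galashin}.

\begin{lemma}\label{lem:step}
Let $x\in\T_n$ with $n\ge6$, and fix $i$. There is exactly one loop point $y\neq x_i$ that is null to $x_{i-1}$, $x_{i+1}$ and at least one further vertex.
\end{lemma}
\begin{proof}
Say $x_{i\pm1}$ are sources. Their future cones meet in a branch of a spacelike hyperbola through $x_i$. Its projection is unbounded and bisects the angle at $\vec x_i$, so one half of it enters the polygon. Follow this half. As long as all $Q(y,x_j)\ge0$, it cannot meet the polygon again, because $x_i$ is the only point of the polygon null to both $x_{i\pm1}$. So it must become null to a further vertex.

Two such points $y,y'$ would be spacelike to each other and would form a configuration. Each of $x_{i-1}$, $x_{i+1}$ and the path $x_{i+2},\dots,x_{i-2}$ would be joined to $y$, to $y'$ and to a point outside the polygon. This is a $K_{3,3}$ minor, contradicting planarity.
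\end{proof}

Adding $y$ is a \emph{BCFW step}, and the vertices null to $y$ are its \emph{parents}. If there are exactly three, the polygon splits into a quadrilateral and two smaller positive polygons, and we continue in these. If there are more, we say that a \emph{tie} occurs. A recursion without ties ends in a quadrangulation, dual to a BCFW on-shell diagram, and $x$ lies in the corresponding cell.

Let $Z_n$ be the set of polygons for which some sequence of steps meets a tie. Three null conditions are independent, so a recursion without ties persists under small changes of $x$. Thus $Z_n$ is closed, and outside it the outcomes of all recursions are locally constant. The \emph{overlaps of BCFW cells} are the subsets of $\T_n\setminus Z_n$ on which all these outcomes are fixed. So the first part of theorem~\ref{thm:bcfw} asks when $\W^{(L)}_n\subset Z_n$.

\begin{lemma}\label{lem:tree}
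If a configuration over $x$ has loop vertices forming a non-empty tree, each of degree at least four in the skeleton, then $x\in Z_n$.
\end{lemma}
\begin{proof}
We use induction on $n$; for $n=4$ there is no such tree. Take a leaf $y$ of the tree, or its only vertex. It is joined to at least three polygon vertices, and these edges divide the polygon into at least three faces. The rest of the tree lies in one of them. Choose another, with vertices $y,x_i,\dots,x_j$.

If $j=i+2$, then $y$ is the result of the step at $x_{i+1}$. Either this is a tie, or the rest of the tree is non-empty and satisfies the hypothesis in a smaller polygon.

If $j>i+2$, perform the step at $x_{i+1}$ inside this face. By bipartiteness its parents do not include $y$. By uniqueness it is then also the step at $x_{i+1}$ in the original polygon. Either it is a tie, or the whole tree lies in a smaller polygon.
\end{proof}

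If $L\le3$, a stress involves at most three loop vertices. If $n\le10$, it involves at most two, by lemma~\ref{lem:area}. A bipartite graph on three or fewer vertices is a forest, so lemma~\ref{lem:tree} applies to any of its components. This proves the ``if'' part of theorem~\ref{thm:bcfw}. We can also list all walls at low multiplicity.

\paragraph{Six- and eight-point cases}
For $n\le6$ there are no walls at any loop order. For $n=8$, a stress has one loop vertex, null to $x_1,x_3,x_5,x_7$ or to $x_2,x_4,x_6,x_8$. These are the two walls between the four chambers of~\cite{HHK}.

\paragraph{Ten-point case}
There are ten one-loop walls, on which a loop point is null to four odd or four even vertices. They separate the $25$ pairs of triangulations of the odd and even pentagons~\cite{LS}. A support with two loop vertices has $E\ge7$ and so saturates eq.~\eqref{eq:euler}. This leaves five more walls,
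\begin{equation}
Q(q_i,q_{i+5})=0 ,
\end{equation}
where $q_i$ is the loop point null to $x_{i-2},x_i,x_{i+2}$. It is present when a triangulation has an ear at $i$. For a fixed odd triangulation, one even triangulation has both opposite ears, two have one, and two have none. Recording the relevant signs gives $5\,(4+2+2+1+1)=50$ labels, the number found in~\cite{HHK}. No further wall appears at any loop order.

\section{Beyond BCFW chambers}\label{sec:beyond}

\subsection{Fishnet walls}

Consider the square grid on the points $(i,j)$ with $0\le i\le a+1$ and $0\le j\le b+1$. Its boundary is a polygon with $2(a+b)+4$ vertices, and it has $ab$ interior vertices. We call the $2(a+b)$ non-corner boundary vertices \emph{feet}, and the internal edges at them \emph{legs}. For larger $n$ we replace one corner by a longer path. A skeleton of this shape is an \emph{$a\times b$ fishnet}; see figure~\ref{fig:window}.

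\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1]
\draw[very thick] (0,0) rectangle (3,3);
\foreach \i in {1,2}{\draw (\i,0)--(\i,3); \draw (0,\i)--(3,\i);}
\foreach \p in {(0,0),(2,0),(1,1),(3,1),(0,2),(2,2),(1,3),(3,3)}{\fill \p circle (2.5pt);}
\foreach \p in {(1,0),(3,0),(0,1),(2,1),(1,2),(3,2),(0,3),(2,3)}{\draw[fill=white] \p circle (2.5pt);}
\node[below left] at (0,0) {$x_1$}; \node[below] at (1,-.05) {$x_2$}; \node[below] at (2,-.05) {$x_3$};
\node[below right] at (3,0) {$x_4$}; \node[right] at (3.05,1) {$x_5$}; \node[right] at (3.05,2) {$x_6$};
\node[above right] at (3,3) {$x_7$}; \node[above] at (2,3.05) {$x_8$}; \node[above] at (1,3.05) {$x_9$};
\node[above left] at (0,3) {$x_{10}$}; \node[left] at (-.05,2) {$x_{11}$}; \node[left] at (-.05,1) {$x_{12}$};
\end{tikzpicture}
\caption{The $2\times2$ fishnet, or window, at twelve points. Sources are black and sinks are white.}
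\label{fig:window}
\end{figure}

A stressed example is
\begin{equation}\label{eq:grid}
y_{ij}=\big(i,\,j,\,-\tfrac12\epsilon_{ij}\big),\qquad \epsilon_{ij}=(-1)^{i+j},
\end{equation}
with weight $+1$ on horizontal and $-1$ on vertical internal edges. The edge vectors at $y_{ij}$ are $(\pm1,0,\epsilon_{ij})$ and $(0,\pm1,\epsilon_{ij})$, so eq.~\eqref{eq:stress} holds. Each point can be pictured as a disc with centre $\vec y$ and radius $|y^0|$. Tangent discs with opposite signs of $y^0$ are null, and disjoint discs are spacelike. So eq.~\eqref{eq:grid} is a configuration, and we reach larger $n$ by replacing a corner disc with a chain of an odd number of discs.

A stress on a fishnet is unique up to scale, since the ratios of the four weights at each vertex are fixed. When it exists, the variations of the loop points that preserve all edges to first order, with $x$ fixed, form a space of dimension
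\begin{equation}
m=3ab-(2ab+a+b)+1=(a-1)(b-1).
\end{equation}
On this space we have the quadratic form $H=\sum_{uv}\omega_{uv}\,Q(\delta y_u,\delta y_v)$. In appendix~\ref{app:hess} we prove the following.

\begin{lemma}\label{lem:morse}
If $|a-b|\le1$ and $n\ge2(a+b)+4$ is even, there is a stressed $a\times b$ fishnet for which $H$ is non-degenerate.
\end{lemma}

Near such a fishnet, solve all the internal edge equations but one. This leaves coordinates $(x,z)$ with $z\in\R^m$, and the last equation is $g:=\sum_e\omega_eQ_e=0$. At the base point, $g$ has vanishing $z$-gradient, $z$-Hessian $2H$, and $x$-gradient $\xi_\omega\neq0$. By the Morse lemma with parameters, we may choose $z$ so that the cut is
\begin{equation}\label{eq:morse}
z_1^2+\dots+z_p^2-z_{p+1}^2-\dots-z_m^2+g_0(x)=0,\qquad dg_0\ne0 .
\end{equation}
Therefore $Y=\{g_0=0\}$ is a smooth semialgebraic hypersurface contained in $\W_n^{(ab)}$. Both $g_0$ and the stressed fishnet over $Y$ depend only on the feet. It remains to show that no smaller graph produces the same wall.

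\begin{lemma}\label{lem:unique}
For $x$ in an open dense subset of $Y$, the support of every stress over $x$, at every loop order, is this fishnet, in this position.
\end{lemma}
\begin{proof}
\emph{The covector is fixed.} By lemma~\ref{lem:area} there are finitely many types of support. Suppose that over an open part of $Y$ there were stresses whose covectors do not annihilate $TY$. By semialgebraic choice~\cite{BCR} we could pick a smooth family of them over a smaller open set. Differentiating $Q_e=0$ along $Y$ and summing with the weights shows that these covectors do annihilate $TY$. So on an open dense subset of $Y$, every stress $\omega'$ can be rescaled to have the same covector as the fishnet stress $\omega$.

\emph{The graph is fixed.} Add to $\omega'$ weights on the sides of the polygon, so that its force on each $x_i$ equals the force $F_i$ of $\omega$. The resulting weights are in equilibrium at every vertex other than the feet. At a foot, $F_i$ is a null vector independent of the two sides, so $\omega'$ has an internal edge there.

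Now draw four new corners outside the polygon. With the feet they form a cycle of length $2(a+b)+4$. Inside this cycle take the support of the extended weights, counting all its non-foot vertices as interior. Let there be $V$ of them, with $E_H$ edges among them and $E_\partial$ edges to the feet. By lemma~\ref{lem:four} and eq.~\eqref{eq:euler},
\begin{equation}
2E_H+E_\partial\ge4V,\qquad E_\partial\ge2(a+b),\qquad E_H+E_\partial\le2V+a+b .
\end{equation}
The sum of the first two inequalities is the reverse of twice the third, so all three are equalities. Hence we have a quadrangulation with interior degrees four, feet of degree three and corners of degree two. Building it from unit squares gives a flat disc with straight sides and four right angles. It is therefore the $a\times b$ grid. Its interior vertices are loop points, since those next to the feet are, and they enclose the others.

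\emph{The position is fixed.} The extended weights vanish on the sides adjacent to corners. At the first foot after a corner we thus have $F_i'=F_i+\alpha p$, where $p$ is the next side. The vectors $F_i'$, $F_i$ and $p$ are null and $F_i\cdot p\ne0$, so $\alpha=0$. Continuing along the boundary, $F_i'=F_i$ at every foot, and the lines of all legs agree.

The vertex $y_{11}$ is the intersection of two legs. Next, $y_{1,j+1}$ is the only point on its leg that is null to $y_{1j}$, because $Q$ is affine on the leg and non-zero at the foot. This fixes the first column. At $y_{11}$ two forces are now known, and their sum is not null. The direction of the upward edge is known as well. Requiring the fourth force to be null is then a linear equation with a unique solution. Moving up the column fixes all its forces, and we repeat the argument with the next column.
\end{proof}

So a generic point of $Y$ is not in $\W^{(ab-1)}_n$. Taking $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$ gives $ab=L_*$, which proves the second statement of theorem~\ref{thm:stop}.

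\paragraph{Crossing the wall}
Let $L=ab$ and fix a generic point of $Y$. By lemma~\ref{lem:unique}, the closure of the labelled fishnet cut contains exactly one stressed configuration over this point, namely $z=0$. Remove a small ball $|z|\le r$. Lemma~\ref{lem:lift} applies at all remaining points of the closure. Near $|z|=r$, eq.~\eqref{eq:morse} lets us choose lifts tangent to the sphere. The proof of theorem~\ref{thm:fib} then shows that the cut outside the ball is a trivial bundle across $Y$.

Inside the ball, the fibres on the two sides of $Y$ are compact and have the homotopy types of $S^{p-1}$ and $S^{m-p-1}$, with $S^{-1}$ empty. If $a$ and $b$ are even then $m$ is odd, so the Euler characteristic with compact support satisfies
\begin{equation}\label{eq:jump}
\boxed{\quad\Delta\chi_c(\text{fibre of the fishnet cut})=\pm2\quad\text{across }Y.\quad}
\end{equation}
The two sides then lie in different $L$-loop chambers, but in the same $(L-1)$-loop chamber. For $a=b=k/2$ this completes the proof of theorem~\ref{thm:stop}.

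\subsection{The four-loop window}

Now take $a=b=2$ and $n\ge12$. The window imposes twelve conditions on four loop points, so it is a maximal cut. Its fibres off the walls are finite, and eq.~\eqref{eq:jump} says that the number of positive solutions jumps by two across $Y$. To finish theorem~\ref{thm:bcfw} we show that a generic point of $Y$ lies outside $Z_n$, and so inside an overlap of BCFW cells.

Suppose instead that an open part of $Y$ lies in $Z_n$. After shrinking it, the same sequence of steps meets the same first tie throughout, and the added points vary continuously. The resulting skeleton has $E>3V$, so it carries a stress. By lemma~\ref{lem:unique} it contains the stressed window. Let $A$ be the window vertex that was added first. Only two of its parents belong to the window, so a third is reached through a face of the window.

That face cannot be a quadrilateral. A quadrilateral has no null diagonal, and the first point added inside it would need three parents among only two corners of the right type. For $n=12$ this is already a contradiction.

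For $n>12$, the third parent lies in the face bounded by $A$ and the long corner path, and by planarity so do all ancestors of $A$. Locally, $A$ is thus determined by this path alone. Apply to the path a small boost fixing its two endpoints, which are feet. This moves $A$ along the hyperbola of points null to those two feet. But no foot has moved, so we stay on $Y$ and the stressed window is unchanged. This contradiction completes the proof of theorem~\ref{thm:bcfw}.

Note that the failure is visible in the terms of~\cite{HHK}: the collection of positive maximal-cut solutions changes inside an overlap. A loop form whose residues on this cut are non-zero exactly at the positive solutions, as in prescriptive unitarity~\cite{BHT}, must therefore change across $Y$.

\section{Conclusion and outlook}

We have described the fibration of the ABJM loop amplituhedron over its tree region at all multiplicities and loop orders:
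\begin{itemize}
\item The walls are exactly the loci of stressed cuts. Soft and collinear regions add none.
\item The walls stop changing at exactly $\lfloor k^2/4\rfloor$ loops, so there are finitely many all-loop chambers for each $n$.
\item BCFW overlaps suffice up to ten points at all loops, and up to three loops at all multiplicities. They fail in every other case.
\end{itemize}
Several questions remain.
\begin{itemize}
\item \textbf{Loop forms}: The walls that first appear beyond $k$ loops change cuts of positive dimension. It would be interesting to find their effect on the integrand. We have also trivialized each cut separately, and have not shown that these trivializations glue continuously over the closed fibre.
\item \textbf{Counting chambers}: We do not know the number of all-loop chambers for $n\ge12$. Lemma~\ref{lem:area} reduces the list of candidate walls to finitely many graphs, with at most four loop vertices at twelve points.
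\item \textbf{Parity images}: The sum over sectors in~\cite{HHK} is modelled on BCFW cells, which have one positive solution. The window can have two or more, so it is a natural test for any extension of that sum to $n\ge12$.
\item \textbf{Four dimensions}: For external data in the positive Grassmannian, planar Landau discriminants are conjectured to be positive in~\cite{HMPS}. Our walls lie in a different, three-dimensional region and do not contradict this. It would be interesting to carry out the same analysis for sYM at general helicity.
\end{itemize}

\appendix

\section{Lifting deformations of the polygon}\label{app:lift}

This appendix proves lemma~\ref{lem:lift}. We complete a configuration to a quadrangulation, prove a maximum principle there, and obtain the lifts by counting dimensions.

\paragraph{Completion}
The construction uses the upper envelope of light cones, as in~\cite{LS,FGLS}.

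\begin{lemma}\label{lem:fill}
A configuration with $L$ loop points can be completed to a quadrangulation by adding at most $3L+k$ points. If it has no stress, it also has a finite completion with no stress.
\end{lemma}
\begin{proof}
Call the sources and isolated vertices \emph{sites}. They are pairwise spacelike. The function
$$f(\vec y)=\min_{\text{sites }s}\big(s^0+|\vec y-\vec s|\big)$$
is $1$-Lipschitz and its graph contains the skeleton, so points of the graph may be added freely. A \emph{node} is a point of the graph, over an open face, where at least three sites attain the minimum. Adding a node creates a sink with at least three edges and leaves the sites unchanged. The new edges may turn sinks of degree one into beads. In any case $2V+k-E$ drops by at least one, so by eq.~\eqref{eq:euler} there are at most $2L+k$ nodes. Add them all.

Consider a face. If a single site attained the minimum throughout it, a cycle of edges would lie on one light cone, which is impossible. So two sites $s,s'$ tie somewhere in the face. Follow the intersection of their future cones in both directions. As no nodes remain, we stay on the graph of $f$ until we reach the skeleton, at two sinks $u,u'$ joined to both $s$ and $s'$. The null segments from $s$ and $s'$ to this arc sweep out the quadrilateral $sus'u'$. By lemma~\ref{lem:skel}, the only parts of the skeleton inside it are dangling edges along these segments. Prolong each of them to the arc, which adds at most $L$ sinks of degree two in total. All faces are now quadrilaterals.

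For the second statement, first add a generic point slightly in the timelike past of every node where four or more sites tie. These points are spacelike to all others, so they are new sites, and they remove those nodes. Three sites have at most two common null points, so by genericity every node now has exactly three sites. Complete as before. The added sinks have degree at most three and cannot lie in the support of a stress. The added sites are adjacent only to added sinks. So any stress would be a stress of the original skeleton.
\end{proof}

\paragraph{A maximum principle}
A \emph{flex} $\mathcal V$ of a quadrangulation is a variation of all its vertices, including those of the polygon, that keeps the edges null to first order. We extend it affinely along the edges. Identify $\R^{2,1}$ with symmetric $2\times2$ matrices, so that $Q=-\det$. Each edge vector, from source to sink, is $\lambda_e\lambda_e^T$, and its variation is $\psi_e\lambda_e^T+\lambda_e\psi_e^T$ for a unique spinor $\psi_e$.

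We call a flex \emph{linear} on a face if $\psi_e=M\lambda_e$ on its four edges for one matrix $M$. This is one linear condition, because the four $\psi_e$ obey three independent closure relations and $M$ has four entries.

\begin{lemma}\label{lem:max}
Divide the bounded faces of a quadrangulation into thick and thin ones. Let $\mathcal V$ be a flex that is linear on every thin face, and let $\|\mathcal V\|$ be its maximal size on the vertices of the thick faces and of the outer polygon. Then for all distinct points $y,z$ of the skeleton,
\begin{equation}\label{eq:max}
|\mathcal V(y)-\mathcal V(z)|\le C\|\mathcal V\|\,|y-z|,\qquad |\delta D(y,z)|\le C\|\mathcal V\|\,D(y,z).
\end{equation}
The constant is uniform when the thick faces and the outer polygon range over compact families of positive polygons. It does not depend on the thin faces.
\end{lemma}
\begin{proof}
Normalize $\|\mathcal V\|=1$, and count the outer face as thick. A \emph{corner} $c$ is a pair of consecutive edges at a vertex. Their spinors are independent, so there is a unique $M_c$ with $\psi_e=M_c\lambda_e$ on both. At the corners of thick faces $M_c$ is bounded. We first show that it is bounded everywhere, by an index count of the kind used for Tutte embeddings and reciprocal diagrams~\cite{GGT,Orden}.

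Let $\ell_c\in\R^2$ be one fixed row of $M_c$, and let $K$ be a closed disc containing $\ell_c$ for all thick corners. The four corners adjacent to an edge $e$ give points on a single line, on which $\ell\cdot\lambda_e$ is constant. Joining the $\ell_c$ in cyclic order gives a closed polygon $P_v$ for each vertex, $P_e$ for each edge and $P_f$ for each face. With orientations inherited from the sphere, their sum is zero. Each $P_e$ lies in a line, each thin $P_f$ is a point, and each thick $P_f$ lies in $K$. So about a generic point $\zeta\notin K$, the winding numbers of the $P_v$ add up to zero.

Each of these winding numbers is non-positive. Indeed, as we go once around $v$, the lines $\R\lambda_e$ turn monotonically through an angle $\pi$. Put $\nu(\theta)=(\cos\theta,\sin\theta)$, and between two consecutive lines set $h(\theta)=(\ell_c-\zeta)\cdot\nu(\theta)$. This function is continuous and changes sign after $\pi$, so it has an odd number $N$ of zeros. In the frame $(\nu,\nu')$, the polygon $P_v-\zeta$ has coordinates $(h,h')$, and these turn through $-N\pi$. The frame turns through $\pi$, so the winding number is $(1-N)/2\le0$.

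All these winding numbers therefore vanish outside $K$. The sides of $P_v$ lie on distinct lines, so its winding number jumps across every side of non-zero length. Hence $P_v$ is contained in $K$ or is a single point. The set of corners with $\ell_c\notin K$ is thus closed under moving around a vertex. It is also closed under moving around a face, since such a face is thin. By connectedness the set is empty, and all $M_c$ are bounded.

Next let $y,z$ lie on the boundary of one face. We claim that
\begin{equation}\label{eq:face}
|\mathcal V(y)-\mathcal V(z)|\le C|y-z|,\qquad|\delta Q(y,z)|\le C\,Q(y,z).
\end{equation}
On a thin face, $\delta(y-z)=M(y-z)+(y-z)M^T$, so $\delta Q=2\,(\mathrm{tr}\,M)\,Q$ and both bounds hold. On a thick face the first follows from compactness. For the second, $Q(y,z)$ and $\delta Q(y,z)$ are the same convex combination of their values on pairs of vertices. On each such pair, either both vanish or $Q$ is bounded below.

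The larger of $D(y,z)$ and $D(z,y)$ is at least $|y-z|/\sqrt2$, so the first bound in eq.~\eqref{eq:face} controls its logarithmic variation. The second bound then controls the smaller factor. This proves eq.~\eqref{eq:max} within one face.

For general $y,z$, cut the segment $[\vec y,\vec z]$ where it meets the projected skeleton. The endpoints of each piece lie on a common face, possibly the outer one. Along the segment $D$ is additive by eq.~\eqref{eq:add}. So is $\delta D$, because all pieces have the same direction. Summing over the pieces gives eq.~\eqref{eq:max}.
\end{proof}

\paragraph{Proof of lemma~\ref{lem:lift}}
It suffices to show the following. Any sequence of configurations $X_\nu$ converging to an unstressed configuration $X$ has a subsequence on which eq.~\eqref{eq:lift} can be solved with one constant.

By lemma~\ref{lem:fill}, complete $X$ to an unstressed quadrangulation $\Gamma'$. Its extra points can be approximated by points added successively to $X_\nu$. Indeed, over a given projection the allowed times form a non-empty interval, whose endpoints depend continuously on the points already present. Now complete each enlarged $X_\nu$ to a quadrangulation $\Gamma_\nu$ with a bounded number of points. After passing to a subsequence, the $\Gamma_\nu$ are the same labelled plane graph and all points converge. Let $\Gamma$ be the skeleton of the limit.

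Call a face of $\Gamma_\nu$ thick if both its diagonals are spacelike in the limit, and thin otherwise. The area of a thin face tends to zero, since mutually null points are collinear. A thick face tends to a positive quadrilateral. This contains no limit point in its interior and has no null diagonal, so it is a face of $\Gamma$. Comparing areas shows that these are all the faces. Thus $\Gamma$ is a quadrangulation, and its number of faces $F$ equals the number of thick faces.

Moreover $\Gamma$ has no stress. It contains $\Gamma'$, and its other vertices lie inside quadrilateral faces of $\Gamma'$. By lemma~\ref{lem:area} with $k=0$, none of them lies in the support of a stress.

A quadrangulated $n$-gon with $F$ faces has $F+\frac n2+1$ vertices and $2F+\frac n2$ edges in total. Its edge equations are independent by lemma~\ref{lem:four}, so its flexes form a space of dimension $F+n+3$. Let $S_\nu$ be the space of flexes of $\Gamma_\nu$ that are linear on all thin faces. Each thin face imposes one condition, so
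\begin{equation}
\dim S_\nu\ge F+n+3=\dim\mathrm{Flex}(\Gamma).
\end{equation}
After passing to a further subsequence, $S_\nu$ converges to a subspace $S$ in the Grassmannian. Lemma~\ref{lem:max} holds on $S_\nu$ with a uniform constant. In the limit, an element of $S$ therefore takes equal values at coinciding vertices and keeps all null pairs null. It also vanishes if it vanishes on the vertices of $\Gamma$. So $S$ injects into $\mathrm{Flex}(\Gamma)$, and by dimension the two are isomorphic.

Since $\Gamma$ has no stress, restriction to the polygon maps $S$ onto the tangent space of $\T_n$. For large $\nu$ the same holds for $S_\nu$, with a uniformly bounded right inverse. Each $\delta x$ thus extends to some $\mathcal V\in S_\nu$ of size at most $C|\delta x|$. The points of $X_\nu$ lie on $\Gamma_\nu$, so eq.~\eqref{eq:max} gives eq.~\eqref{eq:lift}. \qed

\section{The Hessian of the fishnet}\label{app:hess}

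Here we prove lemma~\ref{lem:morse}. By symmetry we may take $b=a$ or $b=a+1$. For $a=1$ we have $m=0$ and there is nothing to prove, so let $a\ge2$.

\paragraph{A family of stressed fishnets}
We deform eq.~\eqref{eq:grid} with two small parameters $s,\tau$, moving only the feet in the column $i=0$. Put $c_j=1-(-1)^js$, so that $c_j+c_{j-1}=2$. Give the edge from $(1,j)$ to $(1,j+1)$ the weight $-1/c_j$, for $0\le j\le b$. Equilibrium at $(1,j)$ then requires its left leg to exert the force
\begin{equation}
G_j=\Big(-1,\ \frac1{c_j}-\frac1{c_{j-1}},\ \epsilon_{1j}\Big(\frac1{c_j}+\frac1{c_{j-1}}-1\Big)\Big),
\end{equation}
which is null because $c_j+c_{j-1}=2$. Give this leg the weight $\omega_j$ and set $y_{0j}=y_{1j}+G_j/\omega_j$. With $e=(0,1,\epsilon_{1j})$ we have $G_j\cdot G_{j+1}=2$ and $e\cdot G_{j+1}=-e\cdot G_j=c_j/c_{j-1}$. So consecutive feet are null exactly when
\begin{equation}\label{eq:omega}
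\omega_j+\omega_{j+1}=2c_{j-1}/c_j .
\end{equation}
We solve this with $\omega_1=1+\tau$. The corners, or the corner path, are adjusted by the implicit function theorem. All strict inequalities persist for small $s,\tau$.

\paragraph{The quadratic form}
Write $\delta y_{ij}=(u_{ij},v_{ij},-\epsilon_{ij}r_{ij})$, with zero values on the polygon. The undeformed edges impose
\begin{equation}
(u-r)_{i+1,j}=(u+r)_{ij},\qquad (v-r)_{i,j+1}=(v+r)_{ij},
\end{equation}
and the left legs impose $G_j\cdot\delta y_{1j}=0$. Take arbitrary $w_{ij}$ for $1\le i<a$ and $1\le j<b$, and extend them by zero. For $i\ge2$ put
\begin{equation}
\begin{aligned}
r_{ij}&=w_{ij}-w_{i-1,j}-w_{i,j-1}+w_{i-1,j-1},\\
u_{ij}&=w_{ij}+w_{i-1,j}-w_{i,j-1}-w_{i-1,j-1},\\
v_{ij}&=w_{ij}-w_{i-1,j}+w_{i,j-1}-w_{i-1,j-1}.
\end{aligned}
\end{equation}
In the first column, writing $w_j=w_{1j}$, put
\begin{equation}
r_{1j}=c_jw_j-c_{j-1}w_{j-1},\quad u_{1j}=c_{j-1}w_j-c_jw_{j-1},\quad v_{1j}=c_jw_j+c_{j-1}w_{j-1}.
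\end{equation}
These solve all the constraints. The parametrization is injective and has $m$ parameters, so it gives all solutions. Substituting,
\begin{equation}\label{eq:H}
\begin{aligned}
H={}&\sum_{j=1}^b\omega_j\,(c_{j-1}w_j+c_jw_{j-1})^2+\sum_{i=1}^a\sum_{j=1}^b(v_{i+1,j}-v_{ij})^2\\
&-\sum_{j=0}^b\frac{(u_{1,j+1}-u_{1j})^2}{c_j}-\sum_{i=2}^a\sum_{j=0}^b(u_{i,j+1}-u_{ij})^2 .
\end{aligned}
\end{equation}
At $s=\tau=0$ this separates:
\begin{equation}
H_0=A_a\otimes B_b-B_a\otimes A_b .
\end{equation}
Here $A_a(f)=\sum_{i\in\mathbb Z}(f_{i+1}-2f_i+f_{i-1})^2$ and $B_a(f)=\sum_{i\in\mathbb Z}(f_i+f_{i-1})^2$ are positive definite forms on sequences supported in $1\le i<a$. So $H_0$ is degenerate exactly when the problems $Af=\mu Bf$ of sizes $a$ and $b$ share an eigenvalue.

The eigenvalue equation, with $\mu>0$, is
\begin{equation}\label{eq:beam}
f_{i+2}-4f_{i+1}+6f_i-4f_{i-1}+f_{i-2}=\mu\,(f_{i+1}+2f_i+f_{i-1}),\qquad1\le i<a .
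\end{equation}
Every eigenvector satisfies
\begin{equation}\label{eq:ratio}
f_1\ne0,\qquad f_2/f_1<3 .
\end{equation}
Otherwise, after a change of sign, $f_1\ge0$, $f_2\ge3f_1$ and $f_2>0$. Then the backward differences of orders zero to three at $i=2$ are all non-negative. By induction using eq.~\eqref{eq:beam} they stay non-negative, so $f$ never decreases, contradicting $f_{a+1}=0$. In particular all eigenvalues are simple, and by reflection $f_{a-1}\neq0$.

\paragraph{Case 1: $b=a+1$}
Suppose that $f$ and $f'$ are eigenvectors of sizes $a$ and $a+1$ with the same $\mu$. The vector $(A_{a+1}-\mu B_{a+1})f$ can be non-zero only in its last entry. It is orthogonal to $f'$, and $f'_a\ne0$, so it vanishes. Then $f$ is an eigenvector of size $a+1$ with last entry zero, which is impossible. Hence $H_0$ is already non-degenerate.

\paragraph{Case 2: $b=a$}
Let $f^{(q)}$ be a $B$-orthonormal eigenbasis. The kernel of $H_0$ consists of the arrays $w=\sum_q\gamma_qf^{(q)}\otimes f^{(q)}$. By eq.~\eqref{eq:ratio}, the entries $w_1,\dots,w_{a-1}$ are coordinates on it. It suffices to find a direction in the $(s,\tau)$ plane along which the derivative of $H$ is non-degenerate on this kernel. At $s=0$ we have $\omega_j=1-(-1)^j\tau$, so
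\begin{equation}
\partial_\tau H=-2\sum_j(-1)^jw_jw_{j-1}.
\end{equation}
The null vectors of this form obey $w_{j+1}=w_{j-1}$, with $w_0=w_a=0$. For odd $a$ there are none, and we are done.

For even $a$ there is one null direction, $(w_j)=(1,0,1,\dots,0,1)$. It is enough to show that $\partial_sH\neq0$ on it, since $\partial_\tau H+\kappa\,\partial_sH$ is then non-degenerate on the kernel for small $\kappa\ne0$. For this vector $v_{1j}=1+s$ and $u_{1j}=(-1)^{j-1}(1-s)$, and eq.~\eqref{eq:omega} gives $\sum_j\omega_j=a(1-s)/(1+s)$. Define
\begin{equation}
\rho=\frac{B(w_{2,\cdot},w_{1,\cdot})}{B(w_{1,\cdot},w_{1,\cdot})}=\frac{\sum_q\gamma_q^2\,f_1^{(q)}f_2^{(q)}}{\sum_q\gamma_q^2\,(f_1^{(q)})^2}.
\end{equation}
Then $\rho<3$ by eq.~\eqref{eq:ratio}, and $\sum_jv_{2j}=a(\rho-1)$. The derivatives of the four terms of eq.~\eqref{eq:H} at $s=0$ are $-4a$, $\,4a-2a\rho$, $\,8a-2$ and $0$. Altogether
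\begin{equation}
\partial_sH=2a(4-\rho)-2>0 ,
\end{equation}
which proves lemma~\ref{lem:morse}. \qed

\begin{thebibliography}{99}
\bibitem{AT} N.~Arkani-Hamed and J.~Trnka, \emph{The Amplituhedron}, JHEP 10 (2014) 030, arXiv:1312.2007.
\bibitem{HKLZ} S.~He, C.-K.~Kuo, Z.~Li and Y.-Q.~Zhang, \emph{All-loop four-point Aharony-Bergman-Jafferis-Maldacena amplitudes from dimensional reduction of the amplituhedron}, Phys.\ Rev.\ Lett.\ 129 (2022) 221604, arXiv:2204.08297.
\bibitem{HHK} S.~He, Y.-t.~Huang and C.-K.~Kuo, \emph{The ABJM Amplituhedron}, JHEP 09 (2023) 165, arXiv:2306.00951.
\bibitem{LS} T.~\L ukowski and J.~Stalknecht, \emph{The ABJM momentum amplituhedron: ABJM scattering amplitudes from configurations of points in Minkowski space}, arXiv:2306.07312.
\bibitem{FGLS} L.~Ferro, R.~Glew, T.~\L ukowski and J.~Stalknecht, \emph{The geometry of BCFW for ABJM loop integrands}, arXiv:2510.25733.
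\bibitem{OT} M.~Oren-Perlstein and R.~Tessler, \emph{The BCFW tiling of the ABJM amplituhedron}, arXiv:2501.07576.
\bibitem{Galashin} P.~Galashin, \emph{Amplituhedra and origami}, arXiv:2410.09574; \emph{Amplituhedra and origami, II: loop level}, arXiv:2606.03439.
\bibitem{FKY} H.~Fang, C.-K.~Kuo and K.~Yan, \emph{Simplicity of the three-loop six-point ABJM amplitude}, arXiv:2611.15193.
\bibitem{Corr} S.~He, Y.-t.~Huang and C.-K.~Kuo, \emph{All-loop geometry for four-point correlation functions}, arXiv:2405.20292; \emph{Leading singularities and chambers of Correlahedron}, arXiv:2505.09808.
\bibitem{DPSSV} T.~Dennen, I.~Prlina, M.~Spradlin, S.~Stanojevic and A.~Volovich, \emph{Landau singularities from the amplituhedron}, JHEP 06 (2017) 152, arXiv:1612.02708.
\bibitem{PSS} I.~Prlina, M.~Spradlin and S.~Stanojevic, \emph{All-loop singularities of scattering amplitudes in massless planar theories}, arXiv:1805.11617.
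\bibitem{LSYV} L.~Lippstreu, M.~Spradlin, A.~Yelleshpur Srikant and A.~Volovich, \emph{Landau singularities of the 7-point ziggurat II}, arXiv:2305.17069.
\bibitem{Chelkak} D.~Chelkak, \emph{Ising model and s-embeddings of planar graphs}, arXiv:2006.14559.
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer (1998).
\bibitem{LySc} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer (1977), chapter V.
\bibitem{HH} F.~Harary and H.~Harborth, \emph{Extremal animals}, J.\ Combin.\ Inform.\ System Sci.\ 1 (1976) 1.
\bibitem{Gang} D.~Gang, Y.-t.~Huang, E.~Koh, S.~Lee and A.~E.~Lipstein, \emph{Tree-level recursion relation and dual superconformal symmetry of the ABJM theory}, arXiv:1012.5032.
\bibitem{BHT} J.~L.~Bourjaily, E.~Herrmann and J.~Trnka, \emph{Prescriptive unitarity}, arXiv:1704.05460.
\bibitem{HMPS} B.~Hollering, E.~Mazzucchelli, M.~Parisi and B.~Sturmfels, \emph{Positivity and cluster structures in Landau analysis}, arXiv:2603.25493.
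\bibitem{GGT} S.~J.~Gortler, C.~Gotsman and D.~Thurston, \emph{Discrete one-forms on meshes and applications to 3D mesh parameterization}, Comput.\ Aided Geom.\ Design 23 (2006) 83.
\bibitem{Orden} D.~Orden, G.~Rote, F.~Santos, B.~Servatius, H.~Servatius and W.~Whiteley, \emph{Non-crossing frameworks with non-crossing reciprocals}, Discrete Comput.\ Geom.\ 32 (2004) 567.
\end{thebibliography}

\end{document}
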